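\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Greenblatt's Sobolev improvement theorem for averages over surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Greenblatt's $L^p(\R^3)$ to $L^p_s(\R^3)$ theorem for local averages over a real analytic graph $x_3 = S(x_1,x_2)$, including its sharpness statement. The original proof modifies a resolution of singularities algorithm and follows four functions through its various branches. Here we only decompose dyadically about the Puiseux roots of the Hessian determinant and of one second derivative of $S$. On each piece, either stationary phase applies, or $S$ may be replaced by its first order Taylor polynomial across a curve. The second situation is settled by counting the roots of $S$ nearest to that curve.
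\end{abstract}

\section{Introduction and theorem statement}

The purpose of this paper is to reprove the main theorem of [G1], in its full range of exponents, by a simpler argument. The tools are the Weierstrass--Puiseux factorization, the Van der Corput lemma, and the Riesz--Thorin theorem.

\subsection{Definitions and notation}

Let $S$ be real analytic near the origin of $\R^2$, let $H$ be its Hessian determinant, and let $\phi$ be a smooth function supported near the origin. For Schwartz functions $f$ on $\R^3$ put
\[ Tf(x_1,x_2,x_3) = \int_{\R^2} f(x_1 - t_1, x_2 - t_2, x_3 - S(t_1,t_2))\,\phi(t_1,t_2)\,dt_1\,dt_2. \tag{1.1}\]
Thus $Tf = f \ast \sigma$ for a measure $\sigma$ on the graph of $S$. Our standing assumptions are
\[ S(0,0) = 0, \qquad \nabla S(0,0) = (0,0), \qquad H(0,0) = 0, \qquad H \not\equiv 0. \tag{1.2}\]
The {\it growth exponent} of a real analytic $F \not\equiv 0$ with $F(0,0) = 0$ is the number $e \in (0,1]$ such that, with $k = 0$ or $1$, every sufficiently small neighborhood $V$ of the origin satisfies
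\[ |\{t \in V : |F(t)| < \delta\}| \sim \delta^{e}|\ln \delta|^k \qquad (0 < \delta < 1/2); \tag{1.3}\]
see Chapters 6 and 7 of [AGuV]. We write $\eta$ and $\eta'$ for the growth exponents of $S$ and $H$, and set
\[ \eta_1 = \min\Big(\eta, \frac{2\eta'}{1 + 2\eta'}\Big) < 1. \]
As usual $\|f\|_{L^p_s} = \|(1 - \Delta)^{s/2}f\|_{L^p}$. The notation $X \lesssim Y$ means $X \leq CY$, and $X \sim Y$ means $X \lesssim Y \lesssim X$.

\subsection{The $L^p$ to $L^p_s$ theorem}

\begin{theorem}[Greenblatt] Assume $(1.2)$. There is a neighborhood $U$ of the origin such that the following hold whenever $\phi$ is supported in $U$.
\begin{enumerate}
\item $T$ is bounded from $L^p(\R^3)$ to $L^p_s(\R^3)$ in the open trapezoid $0 < s < \min(\eta_1, \frac{2}{p}, 2 - \frac{2}{p})$.
\item Suppose that $\eta \leq \frac{2\eta'}{1 + 2\eta'}$, $\phi \geq 0$ and $\phi(0,0) > 0$. If $1 \leq p \leq \infty$, $s \geq 0$, and $(\frac{1}{p}, s)$ lies outside the closure of this trapezoid, then $T$ is not bounded from $L^p(\R^3)$ to $L^p_s(\R^3)$.
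\end{enumerate}
\end{theorem}

Part 2 follows from standard tests, and we dispose of it now. Suppose that $T$ maps $L^p$ to $L^p_s$. Then $(1 + |\zeta|^2)^{s/2}\widehat{\sigma}(\zeta)$ is an $L^p$ multiplier. Hence it is bounded, and it is also a multiplier for the dual exponent.

If $s > \eta$, we may decrease $s$ so that $\eta < s < 1$, since $\eta = \eta_1 < 1$. Then
\[ \int e^{-S^2/\delta^2}\phi\,dt = \frac{\delta}{2\sqrt{\pi}}\int_{\R} e^{-\delta^2\tau^2/4}\,\widehat{\sigma}(0,0,\tau)\,d\tau \lesssim \delta^s. \]
By $(1.3)$ the left side is $\gtrsim \delta^{\eta}$, a contradiction as $\delta \to 0$. So $s \leq \eta$.

Next choose $f$ with $\widehat{f} \in C_c^{\infty}(\R^3 \setminus \{0\})$ and $\int_{\R^2} f(w,0)\,dw \neq 0$, and let $f_{\lambda}(x) = f(\lambda x)$. Because of its frequency support, $\|Tf_{\lambda}\|_p \lesssim \lambda^{-s}\|Tf_{\lambda}\|_{L^p_s} \lesssim \lambda^{-s - 3/p}$. The substitution $t = z - w/\lambda$ in $(1.1)$ shows that as $\lambda \to \infty$,
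\[ \lambda^2\,Tf_{\lambda}(z, S(z) + \tau/\lambda) \to \phi(z)\int_{\R^2} f(w, \tau + \nabla S(z)\cdot w)\,dw, \]
uniformly for $(z,\tau)$ near the origin. So $|Tf_{\lambda}| \gtrsim \lambda^{-2}$ on a set of measure $\gtrsim \lambda^{-1}$, and $\|Tf_{\lambda}\|_p \gtrsim \lambda^{-2 - 1/p}$. This gives $s \leq 2 - \frac{2}{p}$, and the dual exponent gives $s \leq \frac{2}{p}$. Part 2 is proved, and the remaining sections concern part 1.

\subsection{Earlier work and the present method}

Theorem 1.1 is Theorem 1.1 of [G1]. It was preceded by the results of Iosevich, Sawyer and Seeger [ISaSe] for convex surfaces of finite line type, and by Greenblatt's estimates [G3], which gain at most half a derivative. His recent paper [G4] allows singular weights and gains at most a third of a derivative. Gressman [Gr] obtained full Fourier decay for the part of $\sigma$ on which $|H|$ has a given size, under a fold condition on the edge polynomials of the Newton polygon of $S$. He also showed that this estimate fails for $S = (y + x^2)^2$.

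We keep several ideas from [G1]: interpolating between $L^2$ and trivial bounds on curved dyadic rectangles, distinguishing two cases by the size of $S_{yy}$, finding $H$ in the second derivative of a critical value, and using a third derivative test together with a bound of $\frac{3}{2\eta}$ for a multiplicity (Lemma 3.6 there). Dyadic decomposition about Puiseux roots goes back to Phong and Stein [PS].

What we remove is the resolution of singularities machinery. In [G1], the algorithm of [G2] is modified, with the variables interchanged on certain wedges, so that $S$, $S_{yy}$, a mixed derivative and $H$ all become comparable to monomials. A case analysis of the algorithm then compares these monomials. In our proof only $S_{yy}$ and $H$ have to be of constant size on a rectangle, and an explicit product of dyadic cutoffs achieves this. When $S_{yy}$ is small, we move the second order Taylor remainder of $S$ into the amplitude. The phase is then linear in one variable, and everything else we need to know about $S$ concerns a single curve (Lemma 2.2). The frequency dependent cutoffs of [G1], and the four families of operators they produce, are also not needed.

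\section{Puiseux factorization and some consequences}

From now on the variables of $S$ are called $(x,y)$. Fix $0 < \theta < \eta_1$. Then $\theta < \eta$ and $\frac{\theta}{2 - 2\theta} < \eta'$. So on a neighborhood $V$ of the origin which does not depend on $\theta$, we have for all $\delta > 0$
\[ |\{|S| \leq \delta\} \cap V| \lesssim \delta^{\theta}, \qquad |\{|H| \leq \delta\} \cap V| \lesssim \delta^{\theta/(2 - 2\theta)}. \tag{2.1}\]
Constants may depend on $S$, $\phi$, $\theta$ and a number $\epsilon > 0$ introduced later, but not on dyadic parameters or frequencies. We say that a function has {\it bounded derivatives} if each of its derivatives, including that of order zero, is bounded by such a constant. We shrink $U$ finitely many times, in a way that depends only on $S$.

\subsection{The factorization}

After a rotation, $S(0,y)$ and $H(0,y)$ vanish at $y = 0$ to the same orders as $S$ and $H$ do at the origin. The same is then true of $S_{yy}$, whose order may be zero. We work in the half plane $x > 0$; the other half is treated by reflection.

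Let $F$ be one of $S$, $S_{yy}$, $H$. By the Weierstrass preparation theorem and Puiseux's theorem (Sections 8.2 and 8.3 of [BK]), near the origin
\[ F(x,y) = E(x,y)\prod_j (y - z_j(x)), \tag{2.2}\]
where $E$ is analytic, $E(0,0) \neq 0$, and the {\it roots} $z_j$ are convergent power series in some $x^{1/N}$ with complex coefficients. The substitution $x^{1/N} \mapsto e^{2\pi i/N}x^{1/N}$ permutes the roots, preserving multiplicities. By our choice of coordinates $F$ has no small complex zeros with $|y| > C|x|$, so $z_j(x) = O(x)$.

The {\it order} of a nonzero series in $x^{1/N}$ is its least exponent. If $f$ is a convergent series of order $\alpha$, then for small $x > 0$
\[ |f(x)| \sim x^{\alpha}, \qquad |f^{(k)}(x)| \leq C_k x^{\alpha - k}, \qquad \frac{xf'(x)}{f(x)} = \alpha + o(1). \tag{2.3}\]
We will apply this only to finitely many series, all determined by $S$.

\subsection{A partition of unity}

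Let $h_1, \dots, h_J$ be the real parts of the roots of $S_{yy}$ and $H$. There is at least one, since $H(0,0) = 0$. Take a smooth $\psi \geq 0$, supported in $[\frac12, 2]$, with $\sum_{k \in \Z}\psi(2^kt) = 1$ for $t > 0$. Off the curves $y = h_j(x)$ we have
\[ \phi(x,y) = \sum_{r, \rho_1, \dots, \rho_J} \phi(x,y)\,\psi\Big(\frac{x}{r}\Big)\prod_{j=1}^J \psi\Big(\frac{y - h_j(x)}{\rho_j}\Big), \tag{2.4}\]
where $r \in 2^{\Z}$ and $\rho_j \in \pm 2^{\Z}$. If $U$ is small, then $r$ and all the $|\rho_j|$ are small in every nonzero term.

Fix a nonzero term. Let $\rho = \min_j |\rho_j|$, and let $h$ be an $h_j$ for which this minimum is attained. We introduce coordinates $(u,v)$ by
\[ x = ru, \qquad y = h(x) + \rho v, \qquad (u,v) \in R = [\tfrac14, 4] \times [-4,4]. \]
Their Jacobian is $r\rho$. We also put
\[ a(x) = S(x,h(x)), \qquad b(x) = S_y(x,h(x)). \]
Since $h = O(x)$, $(1.2)$ gives $a = O(x^2)$ and $b = O(x)$. Hence $|a''| \sim |a|/x^2$ and $|b'| \sim |b|/x$. In particular $b$ is monotone.

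\begin{lemma} The chosen term of $(2.4)$ is a sum of $O(1)$ functions $\chi(u,v)$ with bounded derivatives. For each $\chi$ there is a square $Q = Q_1 \times Q_2 \subset R$, of a fixed side length $\ell$, such that $\chi$ is supported in the concentric square of side $\ell/3$. Moreover there are numbers $A, D > 0$ and a function $G$ with bounded derivatives on $R$ such that
\[ \rho^2|S_{yy}| \sim A \quad \text{and} \quad |H| \sim D \quad \text{on } Q, \tag{2.5}\]
\[ S = a(x) + \rho\,b(x)\,v + A\,G(u,v) \quad \text{on } R. \tag{2.6}\]
\end{lemma}

\begin{proof} Let $L_j = (y - h_j(x))/\rho_j = (\rho v + (h - h_j)(ru))/\rho_j$. At a point where our term is nonzero, $|h - h_j| \leq 2\rho + 2|\rho_j| \leq 4|\rho_j|$. So by $(2.3)$ each $L_j$ has bounded derivatives on $R$, and hence so does the term. On its support, $u$, $|v|$ and the $L_j$ lie in $[\frac12, 2]$. If $\ell$ is a small enough constant, every square $Q$ of side $\ell$ meeting this support therefore lies in $R$, and all $L_j \geq \frac14$ on it. A fixed partition of unity in $(u,v)$ now gives the functions $\chi$.

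Let $z$ be a root of $S_{yy}$ or $H$, with real part $h_j$, and put $d_z = |\rho_j| + |\mathrm{Im}\,z(r)|$. Then
\[ \frac{y - z(x)}{d_z} = \frac{\rho_jL_j - i\,\mathrm{Im}\,z(ru)}{d_z} \]
has bounded derivatives on $R$ and has modulus $\sim 1$ on $Q$. Let $A = \rho^2\prod d_z$, the product being over the roots of $S_{yy}$, and let $D = \prod d_z$, over the roots of $H$. Then $(2.2)$ gives $(2.5)$. It also shows that $A^{-1}\partial_v^2 S = A^{-1}\rho^2S_{yy}$ has bounded derivatives on $R$. Taylor's formula at $v = 0$, with integral remainder, gives $(2.6)$.
\end{proof}

In the $(x,y)$ plane $Q$ has area $\sim r\rho$, and on it $|H| \lesssim D$ and $|S| \lesssim |a(r)| + \rho|b(r)| + A$. Thus $(2.1)$ gives two bounds for the quantity
\[ \mu = (r\rho)^{1/\theta}, \]
namely
\[ \mu \lesssim r\rho D^{1/2}, \qquad \mu \lesssim |a(r)| + \rho|b(r)| + A. \tag{2.7}\]

\subsection{The roots of $S$ nearest to a curve}

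The next lemma will be needed only when $|a(r)|$ is the dominant term in $(2.7)$.

\begin{lemma} Suppose that $a \not\equiv 0$, and let $\alpha$ be its order. There are a number $m \geq 1$ and an integer $n \geq 1$, depending only on $S$ and $h$, such that
\[ \theta\alpha \leq 1 + m, \qquad |(\partial_y^nS)(x,h(x))| \sim x^{\alpha - mn}, \tag{2.8}\]
and such that one of the following holds.
\begin{enumerate}
\item[(i)] $h''(x) = O(x^{m-2})$, and $n\theta \leq 2$.
\item[(ii)] $h''$ is nonzero of order $\gamma - 2$ for some $\gamma < \alpha$, and $n\theta \leq \frac32$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $z_j$ be the roots of $S$, and let $m_j \geq 1$ be the order of $h - z_j$, so that $\alpha = \sum m_j$. Let $m$ be the largest $m_j$, and let $n$ be the number of $j$ with $m_j = m$. By $(2.2)$,
\[ x^{-\alpha}S(x, h(x) + x^mw) = E(x, h(x) + x^mw)\prod_j \frac{h(x) - z_j(x) + x^mw}{x^{m_j}}. \]
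As $x \to 0$ this converges to a polynomial in $w$ of degree exactly $n$, uniformly on $|w| \leq 1$ and together with each $w$ derivative. The $n$th derivative at $w = 0$ gives the second part of $(2.8)$. We also see that $|S| \lesssim \delta^{\alpha}$ on the set $\{\delta < x < 2\delta,\ |y - h(x)| < x^m\}$, whose area is $\sim \delta^{1+m}$. Letting $\delta \to 0$ in $(2.1)$ gives the first part.

Since $mn \leq \alpha$, it follows that $n\theta \leq 1 + \frac1m \leq 2$. So (i) holds unless $h$ has a first nonlinear term $\kappa x^{\gamma}$ with $1 < \gamma < m$. Suppose that it does. Then $\gamma < \alpha$, and if $m \geq 2$ we already have (ii). If $m < 2$, then $\gamma$ is not an integer. The $n$ roots with $m_j = m$ all contain the term $\kappa x^{\gamma}$. The substitution $x^{1/N} \mapsto e^{2\pi i/N}x^{1/N}$ carries them to $n$ roots in which the coefficient of $x^{\gamma}$ is $e^{2\pi i\gamma}\kappa \neq \kappa$. These are $n$ further roots, so $mn + n \leq \alpha \leq (1 + m)/\theta$. Thus $n\theta \leq 1$, and (ii) holds again.
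\end{proof}

For example, let $S = (y - x^2)^n + x^{\alpha}$ with $\alpha \geq n \geq 3$, and let $h = x^2$. Then $m = \alpha/n$, and we get (i) when $\alpha \leq 2n$ and (ii) when $\alpha > 2n$.

\section{The proof of Theorem 1.1}

\subsection{Reduction to one oscillatory integral}

Let $\chi$ be as in Lemma 2.1. For $\lambda \geq 1$ and $\xi \in \R^2$ put
\[ I = \iint e^{iP(u,v)}\chi(u,v)\,du\,dv, \qquad P = \lambda\,(S(x,y) + \xi_1x + \xi_2y). \]
In the remaining subsections we show that for every $\epsilon > 0$,
\[ |I| \lesssim \lambda^{-1 + 2\epsilon}\mu^{-1}. \tag{3.1}\]
Let us first deduce the theorem from this.

Write $1 = \beta_0(\zeta) + \sum_{\Lambda}(\beta_1 + \beta_2)(\zeta/\Lambda)$ on $\R^3$, where $\Lambda = 4, 8, 16, \dots$ and $\beta_0, \beta_1, \beta_2 \in C_c^{\infty}$. We take $\beta_1$ and $\beta_2$ supported in $\frac12 \leq |\zeta| \leq 2$, with $|\zeta_3| \leq |(\zeta_1,\zeta_2)|$ on the support of $\beta_1$ and $|\zeta_3| \geq \frac14$ on that of $\beta_2$. The multiplier $\beta_0\widehat{\sigma}$ maps $L^p$ into every $L^p_s$. Let $T_{\Lambda}^k$ be the operator with multiplier $\beta_k(\zeta/\Lambda)\widehat{\sigma}(\zeta)$. We claim that
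\[ \|T_{\Lambda}^k\|_{L^{2/\theta} \to L^{2/\theta}} \lesssim \Lambda^{-\theta + 3\epsilon} \qquad (k = 1, 2). \tag{3.2}\]

We may assume that $|\nabla S| \leq \frac12$ on $U$. Then one integration by parts shows that the multiplier of $T_{\Lambda}^1$ is $O(\Lambda^{-1})$. Since $T_{\Lambda}^1$ is uniformly bounded on $L^{\infty}$, interpolation gives $(3.2)$ for $k = 1$.

For $k = 2$ we insert $(2.4)$. The sum of the terms in which $r$ or some $|\rho_j|$ is less than $\Lambda^{-1}$ is bounded by $|\phi|$ and is supported in $J + 1$ strips of area $O(\Lambda^{-1})$. By Young's inequality it contributes $O(\Lambda^{-1})$ to $(3.2)$. The other terms give $O((\ln\Lambda)^{J+1})$ functions $\chi$. The operator belonging to one of them has norm $\lesssim r\rho$ on $L^{\infty}$. On $L^2$ it has norm $\lesssim r\rho\,\Lambda^{-1 + 2\epsilon}\mu^{-1}$, by $(3.1)$ or its complex conjugate with $\lambda = |\zeta_3| \sim \Lambda$. By the Riesz--Thorin theorem its norm on $L^{2/\theta}$ is at most a constant times
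\[ r\rho\,(\Lambda^{-1 + 2\epsilon}\mu^{-1})^{\theta} = \Lambda^{-\theta + 2\epsilon\theta}. \]
Adding these bounds proves $(3.2)$.

By duality and interpolation, the bound $(3.2)$ holds on $L^p$ whenever $\theta \leq \min(\frac2p, 2 - \frac2p)$. Replacing the target space by $L^p_s$ costs a factor $O(\Lambda^s)$. Given $(\frac1p, s)$ in the open trapezoid, choose $\theta$ and $\epsilon$ with $s + 3\epsilon < \theta < \min(\eta_1, \frac2p, 2 - \frac2p)$. Then the sum over $\Lambda$ converges, and part 1 of Theorem 1.1 follows.

\subsection{The form of the phase}

By $(2.6)$,
\[ P(u,v) = \Phi(u) + g(u)\,v + M\,G(u,v), \tag{3.3}\]
where, with $x = ru$,
\[ \Phi(u) = \lambda\,(a(x) + \xi_1x + \xi_2h(x)), \qquad g(u) = \lambda\rho\,(b(x) + \xi_2), \qquad M = \lambda A. \]
The function $g$ is monotone, with $|g'| \sim \lambda\rho|b(r)|$. By $(2.5)$, $|G_{vv}| \sim 1$ on $Q$. We treat $M \geq \lambda^{\epsilon}$ and $M < \lambda^{\epsilon}$ separately. In both cases we use the Van der Corput lemma in the following form ([S], p.\ 334).

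\begin{lemma} Let $k \geq 2$, let $f$ be real and smooth with $|f^{(k)}| \geq W > 0$ on $[u_0,u_1]$, and let $\varphi$ be $C^1$. Then
\[ \bigg|\int_{u_0}^{u_1} e^{if}\varphi\,du\bigg| \leq C_kW^{-1/k}\bigg(|\varphi(u_1)| + \int_{u_0}^{u_1}|\varphi'|\,du\bigg). \]
\end{lemma}

\subsection{The estimate $(3.1)$ when $M \geq \lambda^{\epsilon}$}

Let $\Omega$ be the set of $u$ in the interior of $Q_1$ for which $P_v(u,\cdot)$ has a zero $w(u)$ in the interior of $Q_2$. Since $|P_{vv}| \sim M$ on $Q$, this zero is unique, $\Omega$ is open, and $w$ is smooth. From $g(u) + MG_v(u,w(u)) = 0$ we get $|g| \lesssim M$ and $|w'| \lesssim 1 + |g'|/M$ on $\Omega$. As $g$ is monotone, these imply
\[ \int_{\Omega}|w'(u)|\,du \lesssim 1. \tag{3.4}\]

Let $Q_2'$ be the interval of length $2\ell/3$ concentric with $Q_2$. Take a cutoff $\omega$ with bounded derivatives, equal to $1$ on $Q_2'$ and compactly supported in the interior of $Q_2$. If $P_v(u,\cdot)$ has no zero in $Q_2'$, then $|P_v| \gtrsim M$ on the support of $\chi(u,\cdot)$, while all higher $v$ derivatives of $P$ are $O(M)$. For such $u$, integrating by parts at least $1/\epsilon$ times shows that the $v$ integral in $I$ is $O(\lambda^{-1})$. Hence
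\[ I = \int_{\Omega} e^{i\Psi(u)}\,\omega(w(u))\,B(u,w(u))\,du + O(\lambda^{-1}), \tag{3.5}\]
where $\Psi(u) = P(u,w(u))$ and, for $(u,w) \in Q$,
\[ B(u,w) = \int e^{iM[G(u,v) - G(u,w) - G_v(u,w)(v - w)]}\chi(u,v)\,dv. \]

The usual stationary phase argument gives
\[ |B| + |\nabla B| \lesssim M^{-1/2}. \tag{3.6}\]
Indeed, by Taylor's formula the bracket equals $\pm(v - w)^2K(u,v,w)$, where $K \sim 1$ has bounded derivatives. Put $\tau = (v - w)K^{1/2}$. Then $2\tau\tau_v = \pm(G_v(u,v) - G_v(u,w))$, so $\tau_v \sim 1$. Therefore $B = \int e^{\pm iM\tau^2}\tilde{\chi}(u,w,\tau)\,d\tau$, where $\tilde{\chi}$ has bounded support and bounded derivatives. Lemma 3.1, with the amplitudes $\tilde{\chi}$, $\tilde{\chi}_u$ and $\tilde{\chi}_w$, gives $(3.6)$.

In the original coordinates, $v = w(u)$ is a curve $y = y(x)$ on which $S_y = -\xi_2$, so that $y' = -S_{xy}/S_{yy}$. Along it $\Psi' = \lambda r(S_x + \xi_1)$, and so by $(2.5)$
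\[ |\Psi''| = \lambda r^2\,\frac{|H|}{|S_{yy}|} \sim \frac{\lambda^2r^2\rho^2D}{M}. \]
The amplitude in $(3.5)$ vanishes near both ends of each component of $\Omega$, because of the supports of $\chi$ and $\omega$. By $(3.4)$ and $(3.6)$, its total variation over all of $\Omega$ is $O(M^{-1/2})$. We apply Lemma 3.1 with $k = 2$ on each component and add the results. The powers of $M$ cancel, and $(2.7)$ gives
\[ |I| \lesssim \frac{1}{\lambda r\rho D^{1/2}} + \frac{1}{\lambda} \lesssim \frac{1}{\lambda\mu}. \]

\subsection{The estimate $(3.1)$ when $M < \lambda^{\epsilon}$}

Now we regard $e^{iMG}$ as part of the amplitude:
\[ I = \iint e^{i(\Phi(u) + g(u)v)}\chi_1(u,v)\,du\,dv, \qquad \chi_1 = e^{iMG}\chi. \tag{3.7}\]
The derivatives of $\chi_1$ of order $j$ are $O(\lambda^{j\epsilon})$. Two integrations by parts in $v$ give
\[ |I| \lesssim \lambda^{2\epsilon}\int_{Q_1}\frac{du}{1 + g(u)^2} \lesssim \frac{\lambda^{2\epsilon}}{\lambda\rho\,(|b(r)| + |\xi_2|)}. \]
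For the last step, use $|g| \gtrsim \lambda\rho|\xi_2|$ if $|\xi_2|$ exceeds a large multiple of $|b(r)|$, and otherwise use $g$ as the variable of integration. We also have the trivial bound $|I| \lesssim 1 < \lambda^{\epsilon}/(\lambda A)$. Together these prove $(3.1)$ unless
\[ A + \rho|b(r)| + \rho|\xi_2| \leq c\mu, \tag{3.8}\]
where $c > 0$ is a small constant of our choice. So assume $(3.8)$. The implicit constants below do not depend on $c$.

For small $c$, $(2.7)$ and $(3.8)$ give $\mu \lesssim |a(r)|$. Thus $a \not\equiv 0$, and Lemma 2.2 applies. Put $t = \rho/r^m$. Since $\mu = r^{(1+m)/\theta}t^{1/\theta}$ and $\theta\alpha \leq 1 + m$, we have
\[ \mu \lesssim r^{\alpha}, \qquad \mu \leq r^{\alpha}t^{1/\theta}. \tag{3.9}\]
By $(2.8)$, $r^{\alpha}t^n \sim \rho^n|(\partial_y^nS)(r,h(r))|$. By $(2.6)$, the right side equals $\rho|b(r)|$ if $n = 1$ and is $O(A)$ if $n \geq 2$. In either case $(3.8)$ and $(3.9)$ give $t^n \lesssim c\min(1, t^{1/\theta})$. For small $c$ this forces $t < 1$ and $n > 1/\theta > 1$. Hence $r^{\alpha}t^n \lesssim A < \lambda^{\epsilon - 1}$, that is,
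\[ \lambda r^{\alpha} \lesssim \lambda^{\epsilon}t^{-n}. \tag{3.10}\]

We now integrate in $u$ for fixed $v$, and claim that
\[ |I| \lesssim \lambda^{\epsilon}(\lambda r^{\alpha})^{-1/k}, \tag{3.11}\]
with $k = 2$ in case (i) of Lemma 2.2 and $k = 3$ in case (ii). By $(2.3)$, $(3.8)$ and $(3.9)$, the second and third $u$ derivatives of $g(u)v$ are $O(c\lambda r^{\alpha})$. For small $c$ they do not affect the lower bounds we are about to prove for the derivatives of $\Phi$. Note that
\[ \Phi''(u) = \lambda r^2(a''(x) + \xi_2h''(x)), \qquad |a''(x)| \sim r^{\alpha - 2}. \]

In case (i), $(3.8)$ and $(3.9)$ give $|\xi_2| \leq cr^{\alpha}t/\rho = cr^{\alpha - m}$. So $|\xi_2h''| \lesssim cr^{\alpha - 2}$, and $|\Phi''| \sim \lambda r^{\alpha}$ if $c$ is small. Lemma 3.1 gives $(3.11)$ with $k = 2$.

In case (ii) we eliminate $\xi_2$ through the identity
\[ u\Phi''' - \frac{xh'''}{h''}\,\Phi'' = \lambda r^2a''\Big(\frac{xa'''}{a''} - \frac{xh'''}{h''}\Big). \]
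By $(2.3)$ the last factor tends to $\alpha - \gamma \neq 0$, so $|\Phi''| + |\Phi'''| \gtrsim \lambda r^{\alpha}$. Let $W = \lambda(r^{\alpha} + |\xi_2|r^{\gamma})$. Since $W \lesssim |\Phi''| + \lambda r^{\alpha}$, we in fact have $|\Phi''| + |\Phi'''| \gtrsim W$. The third and fourth derivatives of $\Phi$ are $O(W)$. Hence $Q_1$ splits into $O(1)$ intervals, on each of which either $|\Phi''| \gtrsim W$ throughout or $|\Phi'''| \gtrsim W$ throughout. Lemma 3.1, or the trivial bound if $W < 1$, gives $|I| \lesssim \lambda^{\epsilon}W^{-1/3}$. This proves $(3.11)$ with $k = 3$.

In both cases the inequality for $n\theta$ in Lemma 2.2 says precisely that $n(1 - \frac1k) \leq \frac{1}{\theta}$. So by $(3.9)$--$(3.11)$ and $t < 1$,
\[ |I| \lesssim \lambda^{\epsilon}\,\frac{(\lambda r^{\alpha})^{1 - 1/k}}{\lambda r^{\alpha}} \lesssim \frac{\lambda^{2\epsilon}}{\lambda r^{\alpha}t^{n(1 - 1/k)}} \leq \frac{\lambda^{2\epsilon}}{\lambda r^{\alpha}t^{1/\theta}} \leq \frac{\lambda^{2\epsilon}}{\lambda\mu}. \]
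This establishes $(3.1)$, and with it Theorem 1.1. \qed

\section{References}

\setlength{\parskip}{4pt}

\noindent [AGuV] V. Arnold, S. Gusein-Zade, A. Varchenko, {\it Singularities of differentiable maps}, Volume II, Birkh\"auser, 1988.

\noindent [BK] E. Brieskorn, H. Kn\"orrer, {\it Plane algebraic curves}, Birkh\"auser, Basel, 1986.

\noindent [G1] M. Greenblatt, {\it Hessian determinants and averaging operators over surfaces in $\R^3$}, arXiv:2112.01461.

\noindent [G2] M. Greenblatt, {\it Convolution kernels of 2D Fourier multipliers based on real analytic functions}, J. Geom. Anal. {\bf 28} (2018), no. 2, 787--816.

\noindent [G3] M. Greenblatt, {\it Smooth and singular maximal averages over 2D hypersurfaces and associated Radon transforms}, Adv. Math. {\bf 377} (2021), Paper No. 107465.

\noindent [G4] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

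\noindent [Gr] P. T. Gressman, {\it Damping oscillatory integrals by the Hessian determinant via Schr\"odinger}, arXiv:1411.4680.

\noindent [ISaSe] A. Iosevich, E. Sawyer, A. Seeger, {\it On averaging operators associated with convex hypersurfaces of finite type}, J. Anal. Math. {\bf 79} (1999), 159--187.

\noindent [PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 105--152.

\noindent [S] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\end{document}
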